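\documentclass[a4paper,12pt,fleqn]{article}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\prob}[1]{\mathbf{P}\left[ #1 \right]}
\newcommand{\esp}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\av}[2]{\left\langle #1 \right\rangle_{#2}}

\title{\bf The Flux of a Semi-infinite TASEP with a\\ Complex Boundary Mechanism: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the totally asymmetric exclusion process on the positive integers in which particles are injected at rate $\lambda$, raised to $\lambda+\epsilon$ while the second site is occupied. Sonigo proved a strong law of large numbers for the number of injected particles, and expanded the limit to first order in $\epsilon$ in terms of the survival probability of a second class particle. We give a short proof of this theorem. It rests on a single test function, the mean maximum of a random walk driven by the configuration. The proof also shows that the survival probability equals $1-2\lambda$ and that the remainder is at most $\epsilon^2$.
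\end{abstract}

\section{Introduction}

A configuration of the semi-infinite totally asymmetric simple exclusion process (TASEP) is an element $\eta$ of $X \eqdef \{0,1\}^{\{1,2,\ldots\}}$, where $\eta(x)=1$ means that site $x$ holds a particle. Each particle jumps one step to the right at rate $1$, provided that the target is empty. In the model considered here, new particles appear at site $1$ at rate
\[
c(\eta) \eqdef (1-\eta(1))(\lambda+\epsilon\eta(2)).
\]
The generator is therefore
\begin{equation}\label{gen}
\Omega f(\eta) \eqdef c(\eta)\left[f(\eta^+)-f(\eta)\right]
+\sum_{x\ge1}\eta(x)(1-\eta(x+1))\left[f(\eta^{x,x+1})-f(\eta)\right],
\end{equation}
where $\eta^+$ is $\eta$ with site $1$ filled, and $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. Throughout the paper,
\[
0<\lambda<\tfrac12 \qquad\text{and}\qquad 0\le\epsilon<1-2\lambda .
\]
For $\epsilon=0$ the process is called TASEP($\lambda$).

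We write $\nu^\rho$ for the Bernoulli product measure of density $\rho$, and $\av{f}{\mu}$ for $\int f\,d\mu$. Configurations are ordered site by site and are also read as words: for instance, $01w$ has a hole at site $1$, a particle at site $2$, and continues with $w\in X$. A configuration is \emph{finite} if it has finitely many particles.

\bigskip

The case $\epsilon=0$ goes back to Liggett \cite{Liggett}, who showed that $\nu^\rho$ is invariant for TASEP($\rho$), $0<\rho<1$, and found the limit law for product initial measures with an asymptotic density. Injection rules that depend on the configuration were proposed by Grosskinsky \cite{Grosskinsky}. Sonigo \cite[Theorem 1.2]{Sonigo} treated \eqref{gen} for $\lambda+\epsilon<\frac12$. The theorem there says that the number $N_t$ of particles at time $t$, starting from the empty configuration, satisfies almost surely
\begin{equation}\label{sonigo}
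\lim_{t\to\infty}\frac{N_t}{t}=\lambda(1-\lambda)+\lambda(1-\lambda)p(\lambda)\epsilon+o(\epsilon),
\qquad\text{with } p(\lambda)>0.
\end{equation}
The constant is defined as follows. Run two copies of TASEP($\lambda$) with the same clocks, from $01w$ and from $11w$, where $w$ has law $\nu^\lambda$. They differ at a single site, the position of a \emph{second class particle}, until an injection occurs while this position is $1$. The particle then \emph{dies}, and the two copies agree from that time on. The number $p(\lambda)$ is the probability that it never dies.

The proof in \cite{Sonigo} sorts the particles into classes, bounds the flux of each class, establishes the continuity of $p$, and controls the collisions between second class particles. We replace these steps by one identity (Lemma \ref{key}). There is an explicit function $U$ such that, under TASEP($\lambda$), the number of particles minus $U$ has drift exactly $\lambda(1-\lambda)$ in every finite configuration. The drift of the same quantity under \eqref{gen} gives an exact formula for the flux, from which the expansion follows by monotonicity.

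The function $U$ comes from the exact solution of the TASEP on a segment. It is an infinitesimal, half-line version of the two-line weights of Bryc and Zatitskii \cite{BZ}. In the proof of Lemma \ref{key}, the merging of two steps of a walk is as in \cite[Section 2.1]{BZ}, and the telescoping sum is that of the matrix ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}. The comparison with TASEP($\lambda$) and TASEP($\lambda+\epsilon$) is taken from \cite{Sonigo}. Bufetov \cite{Bufetov} and Chen \cite{Chen} computed survival probabilities of a second class particle on the half-line, for certain deterministic initial configurations, by color--position symmetry. We know of no earlier evaluation of $p(\lambda)$.

\bigskip

Section \ref{Harris} recalls the graphical construction. Section \ref{Attractive} shows that $N_t/t$ converges, using only monotonicity. Section \ref{Flux} introduces $U$ and completes the proof of the following statement, which contains \eqref{sonigo}.

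\begin{theo}\label{main}
Let $0<\lambda<\frac12$ and $0\le\epsilon<1-2\lambda$. Starting from the empty configuration, $N_t/t$ converges almost surely to a constant $j$, and
\[
\bigl|\,j-\lambda(1-\lambda)-\lambda(1-\lambda)p(\lambda)\epsilon\,\bigr|\le\epsilon^2 .
\]
The survival probability is $p(\lambda)=1-2\lambda$.
\end{theo}

Besides textbook facts on martingales and random walks, the proof uses only the invariance of $\nu^\rho$ for TASEP($\rho$) and Kingman's subadditive ergodic theorem.

\section{The Harris construction}\label{Harris}

Following Harris \cite{Harris}, take independent Poisson processes on $\mathbb{R}$, called clocks: $\Ncal_x$ of rate $1$ for each $x\ge1$, $\Ncal_0$ of rate $\lambda$, and $\Ncal_*$ of rate $\epsilon$. They act as follows:
\begin{itemize}
\item when $\Ncal_x$ rings, $x\ge1$, the values $\eta(x)$ and $\eta(x+1)$ are replaced by their minimum and their maximum respectively;
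\item when $\Ncal_0$ rings, $\eta(1)$ is replaced by $1$;
\item when $\Ncal_*$ rings, $\eta(1)$ is replaced by $\max(\eta(1),\eta(2))$.
\end{itemize}
On a bounded time interval, almost surely infinitely many clocks $\Ncal_x$ with $x\geq2$ are silent. They cut the half-line into finite blocks, in each of which the updates are performed in chronological order. This defines the process with generator \eqref{gen}. Given the clocks, the state of a site at a given time depends on finitely many initial coordinates.

Each update is an increasing map of $X$, so copies driven by the same clocks keep their initial order. Ignoring $\Ncal_*$ yields a TASEP($\lambda$), and letting $\Ncal_*$ act like $\Ncal_0$ yields a TASEP($\lambda+\epsilon$). The first stays below our process, and the second stays above it, if they do so initially. All the processes below use the same clocks, and random initial configurations are independent of the clocks.

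\section{Consequences of attractiveness}\label{Attractive}

\subsection{The limit measure}

For $s\le t$, let $\eta_{s,t}$ be the state at time $t$ of the process started empty at time $s$, and put $\eta_t\eqdef\eta_{0,t}$. By monotonicity,
\begin{equation}\label{restart}
\eta_{r,t}\ge\eta_{s,t}\qquad\text{for } r\le s\le t .
\end{equation}
Thus $\eta_{-t,0}$, which has the law of $\eta_t$, increases as $t\to\infty$ to a configuration $\eta_\infty$. Call its law $\mu_\infty$. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}\esp{f(\eta_t)}=\av{f}{\mu_\infty}
\end{equation}
for every measurable $f$ which is continuous along increasing sequences of configurations, and which is either bounded, or nonnegative and increasing.

A bar will mark the same objects for TASEP($\lambda$), so that $\bar\eta_\infty\le\eta_\infty$. Comparison with a stationary TASEP($\lambda+\epsilon$) shows that the law of $\eta_t$, and hence also its weak limit $\mu_\infty$, is stochastically dominated by $\nu^{\lambda+\epsilon}$.

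\subsection{A strong law of large numbers}

We use Kingman's theorem \cite{Kingman} in the following form. If $\theta$ is an ergodic measure preserving map and the random variables $A_n$ satisfy $0\le A_n\le n$ and $A_{m+n}\ge A_m+A_n\circ\theta^m$, then $A_n/n$ converges almost surely to $\lim_n\esp{A_n}/n$.

\begin{prop}\label{lln}
Almost surely, $N_t/t\to j\eqdef\av{c}{\mu_\infty}$.
\end{prop}

\begin{proof}
Let $f$ be one of the increasing functions $\eta(1)$, $\eta(2)$, $\eta(1)\eta(2)$, and set $A_n\eqdef\int_0^nf(\eta_t)\,dt$. The unit time shift $\theta$ of the clocks is ergodic, and \eqref{restart} gives
\[
A_n\circ\theta^m=\int_m^{m+n}f(\eta_{m,t})\,dt\le A_{m+n}-A_m .
\]
By Kingman's theorem and \eqref{conv}, $A_n/n\to\av{f}{\mu_\infty}$ almost surely. Since $c$ is a linear combination of these three functions and a constant, $\frac1n\int_0^nc(\eta_t)\,dt\to j$ almost surely.

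The process $N_n-\int_0^nc(\eta_t)\,dt$ is a martingale whose increments have variance at most $\lambda+\epsilon$, so it is almost surely $o(n)$. Hence $N_n/n\to j$. The limit extends to real times because $N_t$ is nondecreasing.
\end{proof}

\section{The flux and the maximum of a random walk}\label{Flux}

Let $b_1,b_2,\ldots$ be independent Bernoulli variables of mean $\lambda$. We write $\mathbb{P}$ and $\mathbb{E}$ for probability and expectation over these variables alone. To $\eta\in X$ we attach the walk
\[
S_0\eqdef0,\qquad S_n\eqdef\sum_{x=1}^n\bigl(\eta(x)+b_x-1\bigr).
\]
It goes up or stays level at a particle, and it goes down or stays level at a hole. Define
\[
U(\eta)\eqdef\mathbb{E}\Bigl[\,\sup_{n\ge0}S_n\Bigr],\qquad
Q(\eta)\eqdef\mathbb{P}\Bigl[\,\sup_{n\ge1}S_n\le-1\Bigr],\qquad
g(\eta)\eqdef\eta(2)Q(\eta).
\]
The function $U$ is increasing, $Q$ is decreasing, and $Q(\eta)=0$ if $\eta(1)=1$. When configurations increase to $\eta$, the suprema above increase to those of $\eta$. So $U$, $Q$ and $g$ are continuous along increasing sequences, and \eqref{conv} applies to them.

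If $\eta$ has law $\nu^\rho$ with $0<\rho<1-\lambda$, the steps of the walk are independent. They equal $1$ with probability $u=\rho\lambda$ and $-1$ with probability $d=(1-\rho)(1-\lambda)>u$. By the gambler's ruin formula, the walk reaches level $k\geq 0$ with probability $(u/d)^k$. Consequently
\begin{equation}\label{averages}
\av{U}{\nu^\rho}<\infty,\qquad \av{Q}{\nu^\rho}=d\left(1-\frac ud\right)=1-\lambda-\rho .
\end{equation}
The walk of $01w$ stays negative after time $0$ exactly when $b_1=b_2=0$ and the part driven by $w$ never rises above its starting level. Hence
\begin{equation}\label{value}
\int Q(01w)\,\nu^\lambda(dw)=(1-\lambda)^2\left(1-\frac{\lambda^2}{(1-\lambda)^2}\right)=1-2\lambda .
\end{equation}

\subsection{An exact formula for the flux}

\begin{lemm}\label{key}
For every finite configuration $\eta$,
\[
\Omega U(\eta)=c(\eta)-\lambda(1-\lambda)-\epsilon g(\eta).
\]
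\end{lemm}

\begin{proof}
For every finite word $v$ and every $w\in X$,
\begin{align}
U(1w)&=U(w)+\lambda,\label{r1}\\
U(1w)&=U(0w)+1-Q(0w),\label{r2}\\
U(v01w)&=(1-\lambda)U(v0w)+\lambda U(v1w).\label{r3}
\end{align}
For \eqref{r1}, the first step is $b_1\ge0$, and it simply adds to the supremum of the rest of the walk. For \eqref{r2}, filling site $1$ raises every $S_n$ with $n\ge1$ by one. This raises $\sup_{n\geq0}S_n$ by one, unless all these $S_n$ were negative, in which case it stays $0$. For \eqref{r3}, suppose that the letters $01$ sit at $x$ and $x+1$. The two steps are $b_x-1\le0$ and $b_{x+1}\ge0$, so they can be merged without changing the supremum. Their sum $b_{x+1}+b_x-1$ is the step of a single site with coin $b_x$ and occupation number $b_{x+1}$. Averaging over $b_{x+1}$ gives \eqref{r3}.

Now let $\eta$ be finite, so that $U(\eta)$ is at most its number of particles. Let $D_x\eta$ be the word $\eta$ with its $x$-th letter deleted, and put
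\[
G_x\eqdef(\eta(x)-\lambda)\left[U(D_x\eta)-U(\eta)\right].
\]
We claim that
\begin{equation}\label{telescope}
\eta(x)(1-\eta(x+1))\left[U(\eta^{x,x+1})-U(\eta)\right]=G_x-G_{x+1}.
\end{equation}
If $\eta(x)=\eta(x+1)$, both sides vanish. Otherwise $\eta$ is $v10w$ or $v01w$, with $v$ of length $x-1$, and \eqref{r3} gives
\[
G_x-G_{x+1}=\pm\left[(1-\lambda)U(v0w)+\lambda U(v1w)-U(\eta)\right]=\pm\left[U(v01w)-U(\eta)\right].
\]
The sign is $+$ for $\eta=v10w$, and the last bracket vanishes for $\eta=v01w$. This proves \eqref{telescope}. Since $G_x=0$ beyond the last particle, the sum over $x$ in \eqref{gen}, applied to $U$, equals $G_1$.

If $\eta=1w$, then $c(\eta)=g(\eta)=0$, and \eqref{r1} gives $\Omega U(\eta)=G_1=-\lambda(1-\lambda)$. If $\eta=0w$, then by \eqref{r1} and \eqref{r2},
\begin{align*}
\Omega U(\eta)&=-\lambda\left[U(w)-U(0w)\right]+(\lambda+\epsilon\eta(2))\left[U(1w)-U(0w)\right]\\
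&=\lambda^2+\epsilon\eta(2)\left(1-Q(\eta)\right)=c(\eta)-\lambda(1-\lambda)-\epsilon g(\eta).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{formula}
Let $(\xi_t)$ be the process with generator \eqref{gen}, started from any $\xi_0\in X$ with $U(\xi_0)<\infty$. Then
\begin{equation}\label{dynkin}
\esp{U(\xi_t)}=U(\xi_0)+\int_0^t\esp{c(\xi_s)-\lambda(1-\lambda)-\epsilon g(\xi_s)}ds .
\end{equation}
Moreover,
\begin{equation}\label{exact}
j=\lambda(1-\lambda)+\epsilon\av{g}{\mu_\infty}.
\end{equation}
\end{prop}

\begin{proof}
If $\xi_0$ is finite, the process is a Markov chain on the countable set of finite configurations. Its number of jumps in $[0,t]$ is integrable, because the number of particles grows no faster than a Poisson process. Each jump changes $U$ by at most $1$. So Dynkin's formula applies, and Lemma \ref{key} gives \eqref{dynkin}. For general $\xi_0$, keep only the particles in $\{1,\ldots,n\}$ and let $n\to\infty$. By Section \ref{Harris}, the resulting processes increase to $(\xi_s)$. We pass to the limit by monotone convergence for $U$ and by bounded convergence for $c$ and $g$.

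For the empty initial configuration, $0\le\esp{U(\eta_t)}\le\av{U}{\nu^{\lambda+\epsilon}}$. This bound is finite by \eqref{averages}, since $\lambda+\epsilon<1-\lambda$. Dividing \eqref{dynkin} by $t$ and using \eqref{conv}, we obtain \eqref{exact}.
\end{proof}

\subsection{The unperturbed process}

In this subsection $\epsilon=0$, and $(\zeta_t)$ is a stationary TASEP($\lambda$) with law $\nu^\lambda$. The next lemma is a special case of Liggett's ergodic theorem \cite{Liggett}. It follows quickly from \eqref{exact}.

\begin{lemm}\label{limit}
We have $\bar\mu_\infty=\nu^\lambda$.
\end{lemm}

\begin{proof}
Since $\bar\eta_t\le\zeta_t$,
\[
a_x(t)\eqdef\prob{\bar\eta_t(x)\ne\zeta_t(x)}=\lambda-\esp{\bar\eta_t(x)} .
\]
It suffices to show that $a_x(t)\to0$ for every $x$. Formula \eqref{exact} reads $\lambda\av{1-\eta(1)}{\bar\mu_\infty}=\lambda(1-\lambda)$, so $a_1(t)\to0$.

Consider the event that during $(t,t+1]$ the clocks $\Ncal_0,\Ncal_1,\ldots,\Ncal_x$ ring once each, in this order, while $\Ncal_{x+1}$ is silent. It is independent of $(\bar\eta_t,\zeta_t)$, and its probability $\delta_x>0$ does not depend on $t$. On this event, site $x$ is occupied in both processes just before $\Ncal_x$ rings. Therefore $\bar\eta_{t+1}(x)=\bar\eta_t(x+1)$ and $\zeta_{t+1}(x)=\zeta_t(x+1)$. Thus $\delta_xa_{x+1}(t)\le a_x(t+1)$, and induction on $x$ finishes the proof.
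\end{proof}

\begin{prop}\label{survival}
We have $p(\lambda)=1-2\lambda$.
\end{prop}

\begin{proof}
Let $(\xi_t)$ be the TASEP($\lambda$) started from $\zeta_0$ with site $1$ emptied. Let $\mathbf{P}'$ and $\mathbf{E}'$ denote conditioning on the event $\{\zeta_0(1)=\zeta_0(2)=1\}$, which has probability $\lambda^2$. Under $\mathbf{P}'$, the pair $(\xi,\zeta)$ is the one that defines $p(\lambda)$. Put $\Delta_t\eqdef U(\zeta_t)-U(\xi_t)$, which is integrable by \eqref{averages}. The second class particle dies at rate $\lambda$ while it is at site $1$, so
\[
\mathbf{P}'[\text{it is dead at time }t]=\lambda\int_0^t\mathbf{E}'[\zeta_s(1)-\xi_s(1)]\,ds=\mathbf{E}'[\Delta_0]-\mathbf{E}'[\Delta_t],
\]
where the second equality is the difference of the identities \eqref{dynkin} for $\zeta$ and for $\xi$. By \eqref{r2} and \eqref{value}, $\mathbf{E}'[\Delta_0]=2\lambda$. Since $\bar\eta_t\le\xi_t\le\zeta_t$,
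\[
0\le\mathbf{E}'[\Delta_t]\le\lambda^{-2}\bigl(\av{U}{\nu^\lambda}-\esp{U(\bar\eta_t)}\bigr),
\]
and the right side tends to $0$ by \eqref{conv} and Lemma \ref{limit}. Hence the particle dies with probability $2\lambda$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Proposition \ref{lln} gives the almost sure convergence, and Proposition \ref{survival} gives the value of $p(\lambda)$. By Lemma \ref{limit}, \eqref{value} and Proposition \ref{survival},
\[
\esp{g(\bar\eta_\infty)}=\av{g}{\nu^\lambda}=\lambda(1-\lambda)(1-2\lambda)=\lambda(1-\lambda)p(\lambda).
\]
In view of \eqref{exact}, it remains to check that $\left|\esp{g(\eta_\infty)-g(\bar\eta_\infty)}\right|\le\epsilon$. Write
\[
g(\eta_\infty)-g(\bar\eta_\infty)
=Q(\eta_\infty)\left[\eta_\infty(2)-\bar\eta_\infty(2)\right]-\bar\eta_\infty(2)\left[Q(\bar\eta_\infty)-Q(\eta_\infty)\right].
\]
Both brackets are nonnegative because $\bar\eta_\infty\le\eta_\infty$, and the factors in front of them lie in $[0,1]$. Recall that $\bar\eta_\infty$ has law $\nu^\lambda$ and that the law of $\eta_\infty$ is dominated by $\nu^{\lambda+\epsilon}$. So the first bracket has mean at most $\epsilon$. By \eqref{averages}, the second has mean at most $\av{Q}{\nu^\lambda}-\av{Q}{\nu^{\lambda+\epsilon}}=\epsilon$. The expectation of $g(\eta_\infty)-g(\bar\eta_\infty)$ is thus the difference of two numbers in $[0,\epsilon]$, and the theorem is proved. \qed

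\end{document}
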